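\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\moduli}{\mathcal{M}_{(r,a,\delta)}}
\newcommand{\cover}{\widetilde{\mathcal{M}}_{(r,a,\delta)}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Brnr}{\operatorname{Br}_{\rm nr}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Stably irrational moduli spaces of $K3$ surfaces]{Unirational moduli spaces of $K3$ surfaces that are not stably rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find moduli spaces of 2-elementary $K3$ surfaces with level structure which are unirational
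but have nonzero Artin--Mumford invariant.
They are modular varieties of orthogonal type, of dimension $4$ and of every dimension from $6$ to $13$.
The same method gives a Siegel modular variety and a ball quotient with these properties.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{2-elementary $K3$ surface} is a complex $K3$ surface together with a non-symplectic involution.
By Nikulin \cite{Ni} these surfaces fall into seventy-five families, indexed by a main invariant $(r,a,\delta)$.
Let $L_-$ be the anti-invariant lattice of one family. It has signature $(2,20-r)$.
The moduli space $\moduli$ is an open subset of the modular variety of ${\rm O}(L_-)$ (Yoshikawa \cite{Yo}).
It has a natural Galois cover $\cover$, the \textit{discriminant cover},
whose group is the orthogonal group ${\rm O}(D_{L_-})$ of the discriminant form.

Ma \cite{Ma1} proved that every $\moduli$ is unirational, and that seventy of the covers $\cover$ are unirational as well.
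Extending Kond\=o's theorem on Enriques surfaces \cite{Ko},
he then established in \cite{Ma2} that $\moduli$ is rational, with two possible exceptions.
For a subgroup $H\subset{\rm O}(D_{L_-})$ the quotient $\cover/H$ is again an orthogonal modular variety.
Its general point is a 2-elementary $K3$ surface with a marking of the discriminant form taken modulo $H$.
In the seventy cases all these varieties are unirational, and it is natural to ask whether they too are rational.
This is an instance of the L\"uroth problem for modular varieties.
We show that the answer is negative, even after stabilization.

\begin{theorem}\label{main}
Let $(r,a,\delta)$ be one of
\begin{gather*}
(7,7,1),\quad (8,8,1),\quad (9,9,1),\quad (10,8,1),\quad (11,9,1),\\
(12,8,1),\quad (13,7,1),\quad (14,8,1),\quad (16,6,1).
\end{gather*}
There is a subgroup $H\subset{\rm O}(D_{L_-})$ such that $\cover/H$ is unirational
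and its unramified Brauer group contains an element of order $2$.
In particular, $\cover/H$ is neither stably rational nor retract rational.
For $(16,6,1)$ one can take $H$ dihedral of order $8$.
\end{theorem}

The last family is that of Matsumoto--Sasaki--Yoshida \cite{MSY}, the double planes branched along six lines.
In this case we obtain a tower of fourfolds
\[
\widetilde{\mathcal{M}}_{(16,6,1)}\longrightarrow\widetilde{\mathcal{M}}_{(16,6,1)}/H\dashrightarrow\mathcal{M}_{(16,6,1)}
\]
whose top and bottom are rational, while every smooth projective model of the middle term has torsion in $H^3(-,\Z)$.

Unirational modular varieties which are not rational have been found before.
Gross and Popescu \cite{GP} identified a moduli space of $(1,11)$-polarized abelian surfaces with level structure
birationally with the Klein cubic threefold,
and Bolognesi and Massarenti \cite{BM} gave an example with polarization of type $(1,12)$.
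Those results do not concern stable rationality.
We know of no earlier example of a unirational modular variety which is not stably rational.

The obstruction that we use is the one of Artin and Mumford \cite{AM}. The proof has three steps.
\begin{enumerate}
\item We let the dihedral group $G$ of order $8$ act on a four-dimensional torus $T$,
and write down a nonzero unramified Brauer class on $T/G$.
\item We identify $T$ birationally with $\widetilde{\mathcal{M}}_{(16,6,1)}$.
Then $G$ acts by deck transformations, which combine permutations of the six lines with a Cremona transformation.
\item We identify $T$ in a second way, with the moduli space of marked cubic surfaces.
Double covers of cubic surfaces then give modular varieties fibered over $T/G$, and the Brauer class survives on them.
\end{enumerate}
Step (1) rests on a theorem of Saltman \cite{Sa}.
The variety $T/G$ itself is not new: Hoshi, Kang and Yamasaki \cite{HKY} determined by computer
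all multiplicative invariant fields of dimension four with nonzero unramified Brauer group,
and exactly one of them belongs to a dihedral group.
We give a short verification by hand.
The toric description of marked cubic surfaces in step (3) is due to Naruki \cite{Na},
and we obtain it from Looijenga's periods of anticanonical pairs \cite{Lo}.
What is new is the occurrence of this Brauer class on modular varieties.

Step (3) has a consequence for two other types of Hermitian symmetric domain.

\begin{theorem}\label{by-product}
Each of the following classes contains a unirational variety whose unramified Brauer group is nonzero:
\begin{enumerate}
\item[(i)] the Siegel modular varieties $\Gamma\backslash\mathbb{H}_3$ with $\Gamma(2)\subset\Gamma\subset{\rm Sp}_6(\Z)$;
\item[(ii)] the quotients of the complex $4$-ball by congruence subgroups of ${\rm U}(4,1;\Z[e^{2\pi i/3}])$.
\end{enumerate}
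\end{theorem}

Two limitations should be stated.
We do not settle the rationality of $\mathcal{M}_{(1,1,1)}$, the moduli space of plane sextics,
which is the best known question left open by \cite{Ma1} and \cite{Ma2}.
Also, our examples use proper level structures.
We do not decide whether the modular variety of a full or a stable orthogonal group
can be unirational without being stably rational.

Section \ref{sec:prelim} collects what we need on 2-elementary $K3$ surfaces and Brauer groups.
Section \ref{sec:torus} contains step (1).
Theorem \ref{main} is proved for $r=16$ in Section \ref{sec:16}.
Marked cubic surfaces are treated in Section \ref{sec:cubic}, and the remaining cases of Theorem \ref{main} in Section \ref{sec:7-14}.
Theorem \ref{by-product} is proved in Section \ref{sec:other}.
The ground field is $\C$ unless another is named.

\section{Preliminaries}\label{sec:prelim}

\subsection{2-elementary $K3$ surfaces}

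A \textit{right DPN pair} $(Y,B)$ consists of a smooth rational surface $Y$ and a smooth curve $B\in|-2K_Y|$.
The double cover $f\colon X\to Y$ branched along $B$, with its covering involution $\iota$, is a 2-elementary $K3$ surface.
Suppose that $Y_0$ is a smooth rational surface and $B_0\in|-2K_{Y_0}|$ has only nodes.
Blowing up the nodes and taking the strict transform of $B_0$ gives a right DPN pair,
the \textit{right resolution} of $(Y_0,B_0)$.

\begin{proposition}[{\cite{Ni}; \cite[Section 3.1]{Ma1}}]\label{invariants}
Let $(Y,B)$ be a right DPN pair, where $B$ is the disjoint union of a curve of genus $g\geq 0$ and $k$ rational curves.
\begin{enumerate}
\item[(i)] The main invariant of $(X,\iota)$ satisfies $r=\operatorname{rank}\Pic(Y)$ and $a=r-2k$,
and it is different from $(10,8,0)$.
\item[(ii)] The invariant lattice $L_+(X,\iota)\subset H^2(X,\Z)$ is generated by $f^*\Pic(Y)$
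and the classes $\frac12f^*B_i$, where $B_i$ runs over the components of $B$.
\end{enumerate}
\end{proposition}

In Nikulin's list, $(10,8)$ is the only pair $(r,a)$ of Theorem \ref{main} that also occurs with $\delta=0$.
So Proposition \ref{invariants} (i) will determine the whole main invariant in our cases.

\subsection{The discriminant covers}

Let $\widetilde{\rm O}(L_-)$ be the kernel of ${\rm O}(L_-)\to{\rm O}(D_{L_-})$.
By definition $\cover$ is the modular variety of this group. It is irreducible of dimension $20-r$.
Fix a lattice $L_+$ isometric to the invariant lattice of the family.
We use the following facts from \cite[Section 3.4]{Ma1}.

\begin{theorem}[Ma]\label{Ma}
\begin{enumerate}
\item[(i)] The extension $\C(\cover)/\C(\moduli)$ is Galois with group ${\rm O}(D_{L_-})$.
\item[(ii)] A 2-elementary $K3$ surface $(X,\iota)$ with an isometry $j\colon L_+\to L_+(X,\iota)$ has a period in $\cover$,
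lying over $[(X,\iota)]\in\moduli$.
Two such objects have the same period if and only if there is a Hodge isometry
$\Psi\colon H^2(X,\Z)\to H^2(X',\Z)$ with $\Psi\circ j=j'$.
\item[(iii)] The variety $\cover$ is unirational if $(r,a)$ is not one of
$(10,10)$, $(11,11)$, $(12,10)$, $(13,9)$.
\end{enumerate}
\end{theorem}

The next lemma is the Torelli argument of \cite[Section 4.1]{Ma1}, in a form that covers all our cases.

\begin{lemma}\label{Torelli}
Let $(Y_p,B_p)_{p\in P}$ be an algebraic family of right DPN pairs of type $(r,a,\delta)$
over an irreducible variety $P$ of dimension $20-r$.
Suppose that the local system $\Pic(Y_p)$ is trivialized, and that the classes of the components of $B_p$ are constant.
Suppose also that for $p\neq q$ no isomorphism $(Y_p,B_p)\simeq(Y_q,B_q)$ respects the trivialization.
Then the period map $P\dashrightarrow\moduli$ lifts to a birational map $P\dashrightarrow\cover$.
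\end{lemma}

\begin{proof}
After shrinking $P$, the double covers $X_p\to Y_p$ form an algebraic family,
and one constant class is ample on every $Y_p$.
By Proposition \ref{invariants} (ii), the trivialization induces isometries $j_p\colon L_+\to L_+(X_p,\iota_p)$.
Their periods define a map $P\to\cover$, which is algebraic by Borel's extension theorem.

Suppose that $p$ and $q$ have the same period.
The Hodge isometry of Theorem \ref{Ma} (ii) matches the pullbacks of the chosen ample class.
By the strong Torelli theorem it comes from an isomorphism $X_p\simeq X_q$.
This isomorphism intertwines the involutions, because it does so on cohomology.
It descends to an isomorphism $(Y_p,B_p)\simeq(Y_q,B_q)$ respecting the trivialization, so $p=q$.
An injective morphism between irreducible complex varieties of the same dimension is birational.
\end{proof}

\subsection{The unramified Brauer group}

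Let $K$ be the function field of a complex variety $V$.
The group $\Brnr(K)\subset\Br(K)$, also written $\Brnr(V)$, consists of the classes
that are unramified at every discrete valuation of $K/\C$.
It equals the Brauer group of any smooth projective model $\overline V$.
When $V$ is unirational it is isomorphic to the torsion subgroup of $H^3(\overline V,\Z)$.
It vanishes when $V$ is stably rational, and more generally when $V$ is retract rational.
An inclusion $K\subset K'$ of function fields maps $\Brnr(K)$ to $\Brnr(K')$.
See \cite{CTS} for these facts.

\begin{lemma}\label{pullback}
Let $Z$ be a smooth geometrically integral variety over $K$ with a $K$-point,
and let $K'$ be a finitely generated, purely transcendental extension of $K(Z)$.
Then $\Brnr(K)\to\Brnr(K')$ is injective.
\end{lemma}

\begin{proof}
Replacing $Z$ by its product with an affine space, we may assume $K'=K(Z)$.
Evaluation at the $K$-point shows that $\Br(K)\to\Br(Z)$ is injective.
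The map $\Br(Z)\to\Br(K(Z))$ is injective because $Z$ is smooth.
\end{proof}

A finite abelian group is \textit{bicyclic} if it is generated by at most two elements.

\begin{theorem}[{Saltman \cite[Theorem 12]{Sa}}]\label{Saltman}
Let $T$ be an algebraic torus with character lattice $M$, and let $G\subset{\rm GL}(M)$ be a finite group.
Then
\[
\Brnr(T/G)\simeq\ker\Bigl(H^2(G,\Q/\Z\oplus M)\to\prod_A H^2(A,\Q/\Z\oplus M)\Bigr),
\]
where $A$ runs over the bicyclic subgroups of $G$.
\end{theorem}

\section{A dihedral action on a torus}\label{sec:torus}

Write $\alpha=(\alpha_1,\dots,\alpha_6)$ for a point of $(\C^*)^6$, and put
\begin{equation}\label{def:T}
T=(\C^*)^6/S,\qquad
S=\{(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\lambda_3,\lambda_3)\ :\ \lambda_1\lambda_2\lambda_3=1\}.
\end{equation}
The characters of $T$ are the monomials $\alpha^n$ with $n$ in the lattice
\[
M=\{n\in\Z^6\ :\ n_1+n_2=n_3+n_4=n_5+n_6\}.
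\]
Consider the vectors
\begin{alignat*}{2}
f_0&=(1,1,1,1,1,1),&\qquad f_1&=(1,-1,0,0,0,0),\\
f_2&=(0,0,1,-1,0,0),& f_3&=(0,0,0,0,1,-1),
\end{alignat*}
and $u=\frac12(f_0+f_1+f_2+f_3)=(1,0,1,0,1,0)$.
Subtracting a multiple of $u$ from any $n\in M$ makes the three sums $n_{2i-1}+n_{2i}$ zero. Hence
\[
M=M'+\Z u,\qquad M'=\Z f_0\oplus\Z f_1\oplus\Z f_2\oplus\Z f_3,\qquad M/M'\simeq\Z/2.
\]

Every signed permutation of $f_0,\dots,f_3$ preserves $M'$ and $M$.
Let $W\subset{\rm GL}(M)$ be the group of order $32$ generated by the four sign changes
and the transposition of $f_2$ and $f_3$.
Let $G\subset W$ be generated by the elements $\rho$ and $\sigma$ whose values are listed below.
\begin{equation}\label{def:G}
\begin{array}{c|rrrr}
 & f_0 & f_1 & f_2 & f_3\\ \hline
\rho & f_0 & -f_1 & f_3 & -f_2\\
\sigma & -f_0 & f_1 & f_3 & f_2\\
\rho\sigma & -f_0 & -f_1 & -f_2 & f_3
\end{array}
\end{equation}
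The element $\rho$ has order $4$, and $\sigma$ and $\rho\sigma$ have order $2$.
Thus $G$ is dihedral of order $8$.

\begin{proposition}[cf.\ \cite{HKY}]\label{class}
The group $\Brnr(T/G)$ contains an element of order $2$.
\end{proposition}

\begin{proof}
Put $M_\Q=M\otimes\Q$.
For every subgroup $A\subset G$ we have $H^2(A,M)=H^1(A,M_\Q/M)$, compatibly with restriction.
Let $\varepsilon\colon G\to\Z/2$ be the homomorphism with $\varepsilon(\rho)=1$ and $\varepsilon(\sigma)=0$.
The class of $\frac12f_0$ in $M_\Q/M'$ is $G$-invariant and has order $2$. Therefore
\[
c'(g)=\varepsilon(g)\cdot\tfrac12f_0
\]
is a $1$-cocycle with values in $M_\Q/M'$.
Let $c$ be its image in $M_\Q/M$. We have $2c=0$.
By Theorem \ref{Saltman} it suffices to show that $c$ is a coboundary on each bicyclic subgroup, but not on $G$.

A bicyclic subgroup is proper, so it lies in one of the three subgroups of index $2$.
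\begin{itemize}
\item On $\langle\rho^2,\sigma\rangle$ the cocycle $c$ is zero.
\item For $g\in\langle\rho^2,\rho\sigma\rangle$ we have $gf_0=(-1)^{\varepsilon(g)}f_0$.
Hence $c(g)=gv-v$ with $v=-\frac14f_0$.
\item Since $u\in M$, we have $c(\rho)=-\frac12(f_1+f_2+f_3)$ in $M_\Q/M$.
The map $\rho-1$ is invertible on $\Q f_1\oplus\Q f_2\oplus\Q f_3$.
So $c(\rho)=\rho v-v$ for some $v$, and $c$ is a coboundary on $\langle\rho\rangle$.
\end{itemize}

Now suppose that $c(g)=gv-v$ for all $g\in G$, with $v\in M_\Q$.
Then the cocycle $c'(g)-(gv-v)$ takes its values in the trivial $G$-module $M/M'$.
So there is a homomorphism $\eta\colon G\to\Z/2$ with
\begin{equation}\label{eta}
\varepsilon(g)\cdot\tfrac12f_0-(gv-v)\equiv\eta(g)\cdot\tfrac12(f_0+f_1+f_2+f_3)\pmod{M'}.
\end{equation}
If $gf_i=f_i$, then the coefficient of $f_i$ in $gv-v$ is zero.
We compare in \eqref{eta} the coefficients of $f_0$ for $g=\rho$, of $f_1$ for $g=\sigma$, and of $f_3$ for $g=\rho\sigma$.
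This gives
\[
\eta(\rho)=1,\qquad\eta(\sigma)=0,\qquad\eta(\rho\sigma)=0,
\]
which is impossible for a homomorphism.
\end{proof}

\section{The case $r=16$}\label{sec:16}

To $\alpha\in(\C^*)^6$ we attach the six lines
\begin{equation}\label{lines}
\ell_i\colon\ y=\alpha_iz\ \ (i=1,2),\qquad
\ell_i\colon\ z=\alpha_ix\ \ (i=3,4),\qquad
\ell_i\colon\ x=\alpha_iy\ \ (i=5,6)
\end{equation}
in $\proj^2$.
A general ordered sextuple of lines takes this form once
$\ell_1\cap\ell_2$, $\ell_3\cap\ell_4$ and $\ell_5\cap\ell_6$ are moved to the coordinate points.
The remaining projective transformations are diagonal, and they act on $\alpha$ through the group $S$ of \eqref{def:T}.
So $T$ is birational to the space of ordered sextuples of lines modulo ${\rm PGL}_3$.
The slice $\alpha_1=\alpha_3=1$ provides a family of sextuples over $T$.

For general $\alpha$ the sextic $\sum\ell_i$ has fifteen nodes.
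Let $(Y_\alpha,B_\alpha)$ be its right resolution.
By Proposition \ref{invariants} it has type $(16,6,1)$.
The class of a line and the exceptional curves over the points $\ell_i\cap\ell_j$ trivialize $\Pic(Y_\alpha)$.
An isomorphism of pairs respecting these classes descends to a projective equivalence of the ordered sextuples.
By Lemma \ref{Torelli}, the period map $\mathcal{P}\colon T\dashrightarrow\mathcal{M}_{(16,6,1)}$ lifts to a birational map
\begin{equation}\label{MSY}
T\dashrightarrow\widetilde{\mathcal{M}}_{(16,6,1)}.
\end{equation}
This is the period map of \cite{MSY} in toric coordinates.

\begin{proposition}\label{deck}
The map $\mathcal{P}$ is $W$-invariant.
\end{proposition}

\begin{proof}
For $i=1,2,3$, exchanging $\alpha_{2i-1}$ and $\alpha_{2i}$ leaves the sextic unchanged.
It acts on $M$ as the sign change of $f_i$.

The projective transformation exchanging $y$ and $z$ carries the sextic of $\alpha$ to the sextic of
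\[
(\alpha_1^{-1},\alpha_2^{-1},\alpha_5^{-1},\alpha_6^{-1},\alpha_3^{-1},\alpha_4^{-1}).
\]
This substitution acts on $M$ as $-\tau$, where $\tau$ is the transposition of $f_2$ and $f_3$.

Finally, let $Z$ be the blow-up of $\proj^2$ at the three coordinate points.
The Cremona transformation $(x:y:z)\mapsto(x^{-1}:y^{-1}:z^{-1})$ is an automorphism of $Z$.
It carries the strict transforms of the lines \eqref{lines} for $\alpha$ to those for $(\alpha_1^{-1},\dots,\alpha_6^{-1})$.
The surface $Y_\alpha$ is the blow-up of $Z$ at the twelve points where these strict transforms meet.
Hence $(Y_\alpha,B_\alpha)\simeq(Y_{\alpha^{-1}},B_{\alpha^{-1}})$, and $\mathcal{P}$ is invariant under $-1$.

The sign changes of $f_1,f_2,f_3$, together with $-\tau$ and $-1$, generate $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $r=16$]
By Proposition \ref{deck} and Theorem \ref{Ma} (i),
the birational map \eqref{MSY} identifies $G$ with a subgroup $H$ of the Galois group ${\rm O}(D_{L_-})$.
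Thus $\widetilde{\mathcal{M}}_{(16,6,1)}/H$ is birational to $T/G$.
This variety is unirational, and Proposition \ref{class} supplies the Brauer class.
\end{proof}

\begin{remark}
In the coordinates \eqref{lines}, the group $H$ is generated by
\begin{align*}
\alpha&\mapsto(\alpha_2,\alpha_1,\alpha_5,\alpha_6,\alpha_4,\alpha_3),\\
\alpha&\mapsto(\alpha_2^{-1},\alpha_1^{-1},\alpha_6^{-1},\alpha_5^{-1},\alpha_4^{-1},\alpha_3^{-1}).
\end{align*}
\end{remark}

\section{Marked cubic surfaces}\label{sec:cubic}

Let $I_{1,6}$ be the lattice with orthogonal basis $h,e_1,\dots,e_6$, where $h^2=1$ and $e_i^2=-1$.
A \textit{marking} of a smooth cubic surface $Y$ is an isometry $m\colon I_{1,6}\to\Pic(Y)$ with $m(3h-\sum e_i)=-K_Y$.
It presents $Y$ as the blow-up of $\proj^2$ at six ordered points $p_1,\dots,p_6$ in general position.
Marked cubic surfaces have no nontrivial automorphisms,
and they have a four-dimensional moduli space $N$ with a universal family $\mathcal{Y}\to N$.
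The Weyl group $W(E_6)$ acts on $N$ and on $\mathcal{Y}$ by $m\mapsto m\circ w^{-1}$. See \cite{DO}.

The classes
\[
l_1=h-e_1-e_2,\qquad l_2=h-e_3-e_4,\qquad l_3=h-e_5-e_6
\]
give three coplanar lines $L_1,L_2,L_3\subset Y$.
We identify the lattice $M$ of Section \ref{sec:torus} with the orthogonal complement of $l_1,l_2,l_3$ by
\[
n\longmapsto(n_1+n_2)h-\sum_{i=1}^6n_ie_i.
\]
Then $f_0,\dots,f_3$ become four mutually orthogonal roots. Let $s_0,\dots,s_3$ be their reflections.
Let $\pi\in W(E_6)$ be the permutation $(35)(46)$ of the $e_i$.
It fixes $l_1$, exchanges $l_2$ and $l_3$, and acts on $M$ as the transposition $\tau$ of $f_2$ and $f_3$.
So the group
\[
W'=\langle s_0,s_1,s_2,s_3,\pi\rangle\subset W(E_6)
\]
has order $32$. It fixes $l_1$ and preserves $\{l_2,l_3\}$.

\begin{proposition}[cf.\ \cite{Na}, \cite{Lo}]\label{Naruki}
There are a birational map $\varphi\colon N\dashrightarrow T$ and an isomorphism $W'\simeq W$
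for which $\varphi$ is equivariant.
\end{proposition}

\begin{proof}
For general $(Y,m)$ the curve $\Delta=L_1+L_2+L_3$ is a triangle.
The cyclic order of its sides identifies the group $\Pic^0(\Delta)$ of line bundles of multidegree zero with $\C^*$.
Reversing the cyclic order composes this identification with inversion. Define
\[
\varphi(Y,m)\in{\rm Hom}(M,\C^*)=T,\qquad n\longmapsto m(n)|_\Delta .
\]

To compute $\varphi$, choose coordinates on $\proj^2$ in which the images of $L_1,L_2,L_3$ are $x=0$, $y=0$, $z=0$.
Then $p_i$ has the form
\[
(0:1:-\alpha_i)\ \ (i=1,2),\qquad(-\alpha_i:0:1)\ \ (i=3,4),\qquad(1:-\alpha_i:0)\ \ (i=5,6).
\]
The coordinates are unique up to diagonal transformations, which act on $\alpha$ through $S$.
So $(Y,m)\mapsto[\alpha]$ is a birational map from $N$ to $T$.
The curve $\Delta$ maps isomorphically onto the triangle $xyz=0$,
and $m(n)|_\Delta=\mathcal{O}_\Delta(n_1+n_2)(-\sum n_ip_i)$.
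Three points $p_i,p_j,p_k$ on three different sides are collinear exactly when $\alpha_i\alpha_j\alpha_k=1$.
By the group law on the triangle, the class of $m(n)|_\Delta$ is therefore $\alpha^n$,
for one of the two conventions for $\Pic^0(\Delta)\simeq\C^*$.
Hence $\varphi$ is birational.

For $w\in W'$ let ${\rm sgn}(w)$ be the sign of the permutation of $l_1,l_2,l_3$ induced by $w$.
By the definition of $\varphi$,
\[
\varphi(Y,m\circ w^{-1})(n)=\varphi(Y,m)(w^{-1}n)^{{\rm sgn}(w)}.
\]
Thus $\varphi$ is equivariant for the homomorphism $w\mapsto{\rm sgn}(w)\,w|_M$.
This homomorphism sends $s_i$ to the sign change of $f_i$ and $\pi$ to $-\tau$.
So it maps $W'$ onto $W$, and it is an isomorphism because both groups have order $32$.
\end{proof}

From now on we regard $G$ as a subgroup of $W'\subset W(E_6)$, and we put
\[
K=\C(N)^G\simeq\C(T/G).
\]
The group $G$ acts faithfully on $N$.
Hence the generic fiber $Y_K$ of $\mathcal{Y}/G\to N/G$ is a smooth cubic surface over $K$.
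The divisors $L_1$ and $L_2+L_3$ are defined over $K$, and $L_2\cap L_3$ is a $K$-point of $Y_K$.
Proposition \ref{class} and Lemma \ref{pullback} now give the following.

\begin{proposition}\label{survive}
Let $\nu\geq0$, and let $K'$ be a finitely generated, purely transcendental extension of
the function field of the $\nu$-fold product $Y_K^{\nu}$.
Then $\Brnr(K')$ contains an element of order $2$.
\end{proposition}

\section{The case $7\leq r\leq14$}\label{sec:7-14}

\subsection{The branch curves}

On a general marked cubic surface $Y$ put
\[
\Lambda_0=0,\qquad\Lambda_1=L_1,\qquad\Lambda_2=L_2+L_3,\qquad\Lambda_3=L_1+L_2+L_3.
\]
These divisors do not change when the marking is altered by an element of $G$.
Given $\nu$ general points $q_1,\dots,q_\nu\in Y$,
let $\Sigma_{k,\nu}\subset|-2K_Y-\Lambda_k|$ be the linear system of the curves that are singular at every $q_i$.
We use the following pairs $(k,\nu)$.
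\begin{equation}\label{table}
\begin{array}{c|c|c|c}
(k,\nu) & \dim\Sigma_{k,\nu} & \text{nodes of }\Lambda_k+C & (r,a,\delta)\\ \hline
(0,0) & 9 & 0 & (7,7,1)\\
(0,1) & 6 & 1 & (8,8,1)\\
(0,2) & 3 & 2 & (9,9,1)\\
(1,0) & 6 & 3 & (10,8,1)\\
(1,1) & 3 & 4 & (11,9,1)\\
(2,0) & 4 & 5 & (12,8,1)\\
(3,0) & 3 & 6 & (13,7,1)\\
(3,1) & 0 & 7 & (14,8,1)
\end{array}
\end{equation}

\begin{lemma}\label{curves}
Let $(k,\nu)$ be as in \eqref{table}.
A general $C\in\Sigma_{k,\nu}$ is irreducible, and $\Lambda_k+C$ is a nodal curve.
The dimension of $\Sigma_{k,\nu}$, the number of nodes, and the type of the right resolution of $(Y,\Lambda_k+C)$ are as listed.
\end{lemma}

\begin{proof}
For $(k,\nu)=(3,1)$ the only member of $\Sigma_{k,\nu}$ is the tangent plane section at $q_1$.
It is an irreducible nodal cubic.
It misses the vertices of $\Lambda_3$, because $Y$ is not a cone, and it meets each $L_i$ transversally at one point.

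In the other cases let $Y'$ be the blow-up of $Y$ at $q_1,\dots,q_\nu$.
It is a del Pezzo surface of degree $3-\nu$, and $\Sigma_{k,\nu}$ is identified with $|-2K_{Y'}-\Lambda_k|$.
We check that this linear system is big and free of base points.
\begin{itemize}
\item For $k=0$ it is the bi-anticanonical system of $Y'$. Its dimension is $3(3-\nu)$.
\item For $(1,0)$ its class is the sum of $-K_Y$ and the conic class $-K_Y-L_1$, so it is very ample.
It has self-intersection $7$ and degree $5$, hence dimension $6$ by Riemann--Roch.
\item For $(1,1)$ we have $-K_{Y'}=L_1+L_1^*$, where $L_1^*$ is the image of $L_1$ under the Geiser involution.
The class is $-K_{Y'}+L_1^*$.
This is the pullback of the hyperplane class of the cubic surface obtained by contracting $L_1^*$.
\item For $(2,0)$ the class is $-K_Y+L_1$.
This is the pullback of the hyperplane class of the quartic del Pezzo surface obtained by contracting $L_1$.
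\item For $(3,0)$ the class is $-K_Y$.
\end{itemize}
These descriptions also give the dimensions.
By Bertini's theorem a general member is smooth and irreducible,
is transverse to $\Lambda_k$ and to the exceptional curves over the $q_i$, and misses the singular points of $\Lambda_k$.
It meets each of these exceptional curves in two points, so its image $C$ has a node at each $q_i$ and no other singularity.

For $k=0,1,2,3$ the curve $\Lambda_k$ has $0,0,1,3$ nodes, and $C\cdot\Lambda_k=0,3,4,3$.
Adding $\nu$ gives the number of nodes of $\Lambda_k+C$.
By Proposition \ref{invariants}, $r$ is $7$ plus this number and $a=r-2k$.
\end{proof}

\subsection{The period maps}

Let $Q$ be the irreducible variety of general tuples
\[
(Y,m,q_1,\dots,q_\nu,C),\qquad C\in\Sigma_{k,\nu}.
\]
It is birationally a projective bundle over the $\nu$-fold fiber product of $\mathcal{Y}$ over $N$.
In every row of \eqref{table} we have
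\[
\dim Q=4+2\nu+\dim\Sigma_{k,\nu}=20-r.
\]
The group $G$ acts on $Q$ by changing $m$.
This leaves the pair $(Y,\Lambda_k+C)$ unchanged.
So the period map $Q\dashrightarrow\moduli$ of the right resolutions factors through $Q/G$.

\begin{proposition}\label{modular}
The variety $Q/G$ is birational to $\cover/H$ for a subgroup $H\subset{\rm O}(D_{L_-})$.
\end{proposition}

\begin{proof}
Ordering all the nodes of $\Lambda_k+C$, with $q_1,\dots,q_\nu$ first, defines a finite \'etale cover of $Q$.
Let $P$ be one of its irreducible components.
Over $P$ the Picard groups of the right resolutions are trivialized by $m$ and by the exceptional curves.
The classes of the components of the branch curve are constant.

An isomorphism of right resolutions which respects the trivialization carries each exceptional curve to the one with the same label.
It therefore descends to an isomorphism of marked cubic surfaces which preserves $C$ and the ordered nodes.
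So distinct points of $P$ give non-isomorphic objects, and Lemma \ref{Torelli} applies.
We obtain
\[
\C(\moduli)\subset\C(Q)^G\subset\C(P)=\C(\cover).
\]
The assertion follows from Theorem \ref{Ma} (i) and Galois theory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $7\leq r\leq14$]
Take $H$ as in Proposition \ref{modular}.
By Theorem \ref{Ma} (iii) the variety $\cover/H$ is unirational.
The line bundle $\mathcal{O}(-2K_Y-\Lambda_k)$ is defined on $Y_K$.
Hence, at the generic point $(q_1,\dots,q_\nu)$ of $Y_K^\nu$,
the system $\Sigma_{k,\nu}$ is the projectivization of a vector space over $K(Y_K^\nu)$.
Its function field is $\C(Q)^G$, which is therefore purely transcendental over $K(Y_K^\nu)$.
By Proposition \ref{survive}, the group $\Brnr(Q/G)$ contains an element of order $2$.
\end{proof}

\section{Siegel modular varieties and ball quotients}\label{sec:other}

\begin{proof}[Proof of Theorem \ref{by-product}]
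(i) Let $N'$ be the moduli space of marked del Pezzo surfaces of degree $2$.
It is an open subset of the configuration space of seven ordered points of $\proj^2$, so it is rational.
By \cite[Chapter IX]{DO}, the Jacobian of the branch quartic gives a birational map
$N'\dashrightarrow\Gamma(2)\backslash\mathbb{H}_3$.
This map is equivariant for $W(E_7)\to W(E_7)/\{\pm1\}\simeq{\rm Sp}_6(\mathbb{F}_2)$.
Let $\Gamma\subset{\rm Sp}_6(\Z)$ be the inverse image of the image of $G\subset W(E_6)\subset W(E_7)$.
Then $\Gamma\backslash\mathbb{H}_3$ is birational to the unirational variety $N'/G$.

Contracting the seventh exceptional curve gives a $W(E_6)$-equivariant birational map $N'\dashrightarrow\mathcal{Y}$.
So $\C(N'/G)=K(Y_K)$, and Proposition \ref{survive} applies with $\nu=1$.

(ii) Allcock, Carlson and Toledo \cite{ACT} identify $N$ with an open subset of the quotient of the $4$-ball
by the principal congruence subgroup of level $\sqrt{-3}$ of ${\rm U}(4,1;\Z[e^{2\pi i/3}])$.
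Modulo scalars, the quotient of the full group by this subgroup is $W(E_6)$, and the identification is equivariant.
The inverse image of $G$ is a congruence subgroup whose ball quotient is birational to $N/G$, and hence to $T/G$.
We conclude by Proposition \ref{class}.
\end{proof}

\end{document}
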